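\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\pical}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\id}{\mathrm{id}}

\title{A short proof of the Lipschitz estimate on the JKO scheme for the
Fokker-Planck equation on bounded convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V$ be a Lipschitz and $\alpha$-convex potential on a bounded convex
domain, with $\alpha\in\R$, and let $(\rho_k)_k$ be produced by the
Jordan-Kinderlehrer-Otto scheme with time step $\tau$ for the associated
Fokker-Planck equation. Ferrari and Santambrogio proved that
$(1+\alpha\tau)\Lip(\log\rho_{k+1}+V)\leq\Lip(\log\rho_k+V)$. We give a short
proof of this inequality, by truncating the displacement of the optimal map
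and comparing masses. The argument applies directly to the given data, with no
regularity theory for the Monge-Amp\`ere equation, no analysis of the boundary
and no approximation.
\end{abstract}

\section{Introduction}

This note deals with the time discretization of the Fokker-Planck equation
$$\partial_t\rho=\Delta\rho+\nabla\cdot(\rho\nabla V)$$
in a bounded convex domain $\Omega$, with zero flux through $\partial\Omega$.
Jordan, Kinderlehrer and Otto \cite{JKO} showed that its solutions can be
approximated by an implicit Euler scheme in the Wasserstein distance $W_2$
(the JKO scheme): given $\tau>0$, one sets
$$\rho_{k+1}=\operatorname*{argmin}_{\rho\in\pical(\Omega)}
\left\{\frac{W_2^2(\rho,\rho_k)}{2\tau}
+\int_\Omega\rho\log\rho+\int_\Omega V\,d\rho\right\}.$$
When $D^2V\geq\alpha I$, the Bakry-\'Emery gradient bound (see \cite{BGL}) says
that $e^{\alpha t}\Lip(\log\rho_t+V)$ is non-increasing along the equation. We
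are interested in the counterpart of this bound for the scheme.

Such an estimate was first obtained by Lee \cite{Lee} on the torus, by
differentiating the Monge-Amp\`ere equation at a point where the displacement
of the optimal map is largest. Ferrari and Santambrogio \cite{FS} extended it
to every bounded convex domain. Their proof uses Caffarelli's regularity theory
to have three derivatives of the Kantorovich potential, shows that on a ball
the largest displacement does not occur at the boundary, and reduces the
general case to that of a ball by extension, penalization, convolution and
$\Gamma$-convergence.

A second approach goes through the \emph{five gradients inequality} of
\cite{DMSV}, which involves an auxiliary convex function $H$. It gives
Lipschitz bounds for convex $V$ in \cite{DMS}, and for $V=0$ and more general
costs in \cite{CS}. With $H(z)=(|z|-r)_+^2$ and a suitable $r$ it can also be
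made to cover $\alpha<0$. The work is then in the inequality itself, whose
proofs on convex domains \cite{DMSV,Cai} need a regularization, an integration
by parts and the study of a boundary term. (A proof by duality, on spaces
without boundary, is given in \cite{DMR}.)

The proof below uses neither approach. As in \cite{Lee,FS}, the aim is to show
that the optimal map $T$ from $\rho_{k+1}$ to $\rho_k$ moves points by at most
a certain length $r$. Whenever the segment $[x,T(x)]$ is longer than $r$, we
move its two endpoints along it, each one until it is at distance $r$ from the
opposite original endpoint. Two observations are then enough:
\begin{itemize}
\item this operation strictly increases the product of the densities
$\rho_{k+1}$ and $\rho_k$ at the two points;
\item it is injective for each of the two points, and does not decrease the
product of their Jacobians.
\end{itemize}
If the long segments were not negligible, the operation would therefore create
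mass. The boundary plays no role, since the segments lie in $\Omega$.

The way we integrate a pointwise inequality on densities and Jacobians is
borrowed from the transport proof of the Pr\'ekopa-Leindler inequality, due to
McCann and Barthe (see \cite[Chapter 6]{Vil03}). It is also the mechanism of
the calibration argument of Kim, McCann and Warren \cite{KMW}. In dimension one
our operation is made of minima and maxima, as in the four functions theorem;
see \cite{GRST,HKS} for transport proofs of inequalities of that type. We are
not aware of an earlier use of this truncation for the JKO scheme.

\section{Main result}

Let $\Omega\subset\R^d$ be bounded and convex with non-empty interior. We take
it closed, which is no restriction since Lipschitz functions extend to the
closure. Let $\tau>0$, let $V$ be a Lipschitz function on $\Omega$, and let $g$
be a Lipschitz and strictly positive probability density on $\Omega$. We
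identify densities with measures, and call $\rho$ the unique minimizer on
$\pical(\Omega)$ of
$$\rho\mapsto\frac{W_2^2(\rho,g)}{2\tau}
+\int_\Omega\rho\log\rho+\int_\Omega V\,d\rho .$$
We write
$$u=\log\rho+V,\qquad h=\log g+V,$$
and we use the following three textbook facts.

\medskip
\noindent\emph{The optimality condition} (\cite[Sections 1.3 and 8.3]{OTAM}).
The density $\rho$ is strictly positive and Lipschitz, and $-\tau u$ is a
Kantorovich potential from $\rho$ to $g$. Thus
$\Phi(x)=\frac12|x|^2+\tau u(x)$ is convex on $\Omega$, and
\begin{equation}\label{opt}
T=\nabla\Phi=\id+\tau\nabla u
\end{equation}
is defined a.e.\ and pushes $\rho$ forward to $g$.

\medskip
\noindent\emph{The Jacobian equation a.e.}, which holds for the optimal map
between any two densities (Alexandrov's theorem \cite[Theorem 14.25]{Vil09},
and \cite[Theorem 4.4]{McC}). There is a Borel set $G$ of full measure in the
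interior of $\Omega$ such that, for every $x\in G$, the gradient $T(x)$ exists
and belongs to $\Omega$, and there is a symmetric matrix $DT(x)\geq0$ with
\begin{align}
\Phi(x+v)&=\Phi(x)+T(x)\cdot v+\tfrac12\,v\cdot DT(x)v+o(|v|^2),\label{taylor}\\
T(x+v)&=T(x)+DT(x)v+o(|v|)\qquad\mbox{for }x+v\in G,\label{diff}\\
\rho(x)&=g(T(x))\det DT(x).\label{MA}
\end{align}
Since $\rho>0$, the matrix $DT(x)$ is positive definite.

\medskip
\noindent\emph{The change of variables formula} (\cite[Theorem 263D]{Fre}).
Let $A\subset\R^d$ be measurable and let $S:A\to\R^d$ be injective and
differentiable, relative to $A$, at every point of $A$. Then $S(A)$ is
measurable and, for every measurable $f\geq0$,
\begin{equation}\label{CV}
\int_{S(A)}f=\int_A f(S)\,|\det DS|.
\end{equation}

\medskip
We say that $V$ is $\alpha$-convex if $V-\frac\alpha2|\cdot|^2$ is convex, and
we denote by $\Lip$ the Lipschitz constant on $\Omega$. The result is the main
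theorem of \cite{FS}.

\begin{theorem}\label{main}
In the above setting, if $V$ is $\alpha$-convex on $\Omega$ for some
$\alpha\in\R$, then
$$(1+\alpha\tau)\,\Lip(\log\rho+V)\leq\Lip(\log g+V).$$
\end{theorem}

\section{The proof}

There is nothing to prove if $1+\alpha\tau\leq0$. Otherwise, set
$$L=\Lip(h),\qquad r=\frac{\tau L}{1+\alpha\tau},\qquad
E=\{x\in G\,:\,|T(x)-x|>r\}.$$
By \eqref{opt} and the convexity of $\Omega$ we have
$\tau\,\Lip(u)=\|T-\id\|_{L^\infty}$, so we must show that $E$ is negligible.

Let $P$ be the projection onto the closed ball of center $0$ and radius $r$.
For $x\in G$ we define
$$p(x)=P(T(x)-x),\qquad X(x)=T(x)-p(x),\qquad Y(x)=x+p(x).$$
The points $X(x)$ and $Y(x)$ lie on the segment $[x,T(x)]$, hence in $\Omega$.
On $G\setminus E$ we have $X=\id$ and $Y=T$.

\subsection{The computation}

We first prove that
\begin{equation}\label{gain}
\rho(X)\,g(Y)>\rho\;g(T)\qquad\mbox{on }E.
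\end{equation}
Fix $x\in E$, omit it from the notation in $T,X,Y$, and write $T=x+(r+s)e$ with
$|e|=1$ and $s>0$. Then $X=x+se$ and $Y=T-se$, and
\begin{align*}
u(X)-u(x)&\geq\frac{rs}{\tau}+\frac{s^2}{2\tau},\\
h(Y)-h(T)&\geq-Ls,\\
V(x)+V(T)-V(X)-V(Y)&\geq\frac\alpha2\left(|x|^2+|T|^2-|X|^2-|Y|^2\right)
=\alpha rs.
\end{align*}
The first line is the convexity inequality $\Phi(X)\geq\Phi(x)+T\cdot se$. The
second is the definition of $L$. The third holds because
$V-\frac\alpha2|\cdot|^2$ is convex and $X,Y$ are points of $[x,T]$ with
$X+Y=x+T$. Adding the three lines and using the value of $r$, we get
$$\log\frac{\rho(X)\,g(Y)}{\rho(x)\,g(T)}\geq
\left(\frac r\tau+\alpha r-L\right)s+\frac{s^2}{2\tau}=\frac{s^2}{2\tau}>0,$$
which is \eqref{gain}.

\subsection{Treating the Jacobians}

By \eqref{diff}, and because $P$ is smooth outside the closed ball, $X$ and $Y$
are differentiable relative to $G$ at every point of $E$.

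\begin{lemma}\label{jac}
The maps $X$ and $Y$ are injective on $G$, and
$|\det DX|\,|\det DY|\geq\det DT$ on $E$.
\end{lemma}

\begin{proof}
Take $x\neq x'$ in $G$, and write $\delta x=x'-x$ and $\delta F=F(x')-F(x)$ for
any map $F$. Like every projection onto a closed convex set, $P$ satisfies
$(Pz'-Pz)\cdot(z'-z)\geq|Pz'-Pz|^2$. Therefore
\begin{equation}\label{key}
\delta X\cdot\delta Y
=\delta x\cdot\delta T+\delta p\cdot(\delta T-\delta x)-|\delta p|^2
\;\geq\;\delta x\cdot\delta T.
\end{equation}
Moreover $\delta x\cdot\delta T>0$: otherwise the convex function $\Phi$ would
be affine on $[x,x']$, which contradicts \eqref{taylor} since $DT(x)$ is
positive definite. Hence $\delta X\neq0$ and $\delta Y\neq0$, and both maps are
injective.

Now let $x\in E$ and $v\in\R^d$. Since $G$ is dense near $x$, there are points
$x_n\in G\setminus\{x\}$ with $n(x_n-x)\to v$. Taking $x'=x_n$ in \eqref{key},
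multiplying by $n^2$ and passing to the limit, we obtain at the point $x$
$$(DX\,v)\cdot(DY\,v)\geq v\cdot DT\,v.$$
In other words, the matrix $M=(DT)^{-1/2}(DX)^{\top}DY\,(DT)^{-1/2}$ satisfies
$w\cdot Mw\geq|w|^2$, and so $|Mw|\geq|w|$, for all $w$. Its singular values
are thus at least $1$, which gives $|\det M|\geq1$, as required.
\end{proof}

\subsection{Comparing the masses}

By injectivity, $X(E)$ is disjoint from $X(G\setminus E)=G\setminus E$, whose
$\rho$-mass is $1-\rho(E)$. Likewise, $Y(E)$ is disjoint from
$Y(G\setminus E)=T(G\setminus E)$, whose $g$-mass is also $1-\rho(E)$, by
\eqref{MA} and \eqref{CV}. Hence
$$\rho(X(E))\leq\rho(E)\qquad\mbox{and}\qquad g(Y(E))\leq\rho(E).$$
Suppose that $E$ has positive measure. Using in turn \eqref{CV}, the inequality
$a+b\geq2\sqrt{ab}$ with Lemma \ref{jac}, then \eqref{gain} and \eqref{MA}, we
find
\begin{align*}
2\rho(E)&\geq\int_E\Big(\rho(X)\,|\det DX|+g(Y)\,|\det DY|\Big)\\
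&\geq2\int_E\sqrt{\rho(X)\,g(Y)\det DT}
\;>\;2\int_E\sqrt{\rho\;g(T)\det DT}\;=\;2\rho(E).
\end{align*}
This is absurd. So $E$ is negligible and Theorem \ref{main} is proved.\qed

\begin{thebibliography}{99}

\bibitem{BGL} {\sc D. Bakry, I. Gentil, M. Ledoux}, {\it Analysis and Geometry
of Markov Diffusion Operators}, Springer, 2014.

\bibitem{Cai} {\sc T. Caillet}, The five gradients inequality for non quadratic
costs, arXiv:2210.06809.

\bibitem{CS} {\sc T. Caillet, F. Santambrogio}, Fisher information and
continuity estimates for nonlinear but 1-homogeneous diffusive PDEs (via the
JKO scheme), arXiv:2407.03758.

\bibitem{DMSV} {\sc G. De Philippis, A. R. M\'esz\'aros, F. Santambrogio,
B. Velichkov}, BV estimates in optimal transportation and applications,
{\it Arch. Ration. Mech. Anal.} 219, 829--860, 2016.

\bibitem{DMR} {\sc S. Di Marino, S. Murro, E. Radici}, The five gradients
inequality on differentiable manifolds, arXiv:2307.11451.

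\bibitem{DMS} {\sc S. Di Marino, F. Santambrogio}, JKO estimates in linear and
non-linear Fokker-Planck equations, and Keller-Segel: $L^p$ and Sobolev bounds,
arXiv:1911.10999.

\bibitem{FS} {\sc V. Ferrari, F. Santambrogio}, Lipschitz estimates on the JKO
scheme for the Fokker-Planck equation on bounded convex domains,
arXiv:2007.08192.

\bibitem{Fre} {\sc D. H. Fremlin}, {\it Measure Theory, Volume 2: Broad
Foundations}, Torres Fremlin, 2001.

\bibitem{GRST} {\sc N. Gozlan, C. Roberto, P.-M. Samson, P. Tetali}, Transport
proofs of some discrete variants of the Pr\'ekopa-Leindler inequality,
arXiv:1905.04038.

\bibitem{HKS} {\sc D. Halikias, B. Klartag, B. A. Slomka}, Discrete variants of
Brunn-Minkowski type inequalities, {\it Ann. Fac. Sci. Toulouse Math.} 30,
267--279, 2021.

\bibitem{JKO} {\sc R. Jordan, D. Kinderlehrer, F. Otto}, The variational
formulation of the Fokker-Planck equation, {\it SIAM J. Math. Anal.} 29, 1--17,
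1998.

\bibitem{KMW} {\sc Y.-H. Kim, R. J. McCann, M. Warren}, Pseudo-Riemannian
geometry calibrates optimal transportation, arXiv:0907.4962.

\bibitem{Lee} {\sc P. W. Y. Lee}, On the Jordan-Kinderlehrer-Otto scheme,
{\it J. Math. Anal. Appl.} 429, 131--142, 2015.

\bibitem{McC} {\sc R. J. McCann}, A convexity principle for interacting gases,
{\it Adv. Math.} 128, 153--179, 1997.

\bibitem{OTAM} {\sc F. Santambrogio}, {\it Optimal Transport for Applied
Mathematicians}, Birkh\"auser, 2015.

\bibitem{Vil03} {\sc C. Villani}, {\it Topics in Optimal Transportation},
American Mathematical Society, 2003.

\bibitem{Vil09} {\sc C. Villani}, {\it Optimal Transport: Old and New},
Springer, 2009.

\end{thebibliography}
\end{document}
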